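\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[linesnumbered,boxed,vlined]{algorithm2e}
\DontPrintSemicolon
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}{Conjecture}

\newcommand{\tO}{\tilde{O}}
\newcommand{\simi}{\operatorname{sim}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Grow}{\textsc{Grow}}
\newcommand{\Best}{\textsc{Best}}
\newcommand{\Above}{\textsc{Above}}
\newcommand{\Chain}{\textsc{Chain}}

\title{It's Not Quite That Hard to HAC:\\ Exact Average Linkage Below $n\sqrt{m}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

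\begin{document}
\maketitle

\begin{abstract}
The fastest known exact algorithm for average linkage Hierarchical Agglomerative Clustering (HAC) takes $\tO(n\sqrt m)$ time on a graph with $n$ vertices and $m$ edges. Bateni et al.\ showed that combinatorial algorithms are unlikely to be polynomially faster on sparse graphs, and asked what algebraic algorithms can do.

We improve this bound for arbitrary real weights. On sparse graphs our algorithm takes expected time $n^{3/2-\Omega(1/\log\log n)}$, and it saves a factor $n^{\Omega(1/\log\log n)}$ whenever $m\le n^{2-\Omega(1)}$. It rests on a reduction from HAC to online products of $0/1$ matrices and vectors, which has two further consequences. If the Online Matrix-Vector (OMv) conjecture is false, then HAC on sparse graphs takes $O(n^{3/2-\epsilon})$ time for a constant $\epsilon>0$. Unconditionally, a proposed output of HAC on a sparse graph can be checked in expected time $O(n^{1.4996})$.
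\end{abstract}

\section{Introduction}

Hierarchical Agglomerative Clustering (HAC) starts from singleton clusters and keeps merging a most similar pair. Under \emph{average linkage}, also known as UPGMA~\cite{SM58}, the similarity of two clusters is the mean similarity of a point of one to a point of the other. For large data sets the input is given as a weighted graph with $n$ vertices and $m$ edges, in which absent edges have similarity zero.

Approximate average linkage is well understood in this setting: a $(1+\epsilon)$-approximation takes near-linear time~\cite{DEL21} and polylogarithmic depth~\cite{DEL22}. The exact problem is harder, because a cluster that absorbs a single vertex changes its similarity to all of its neighbors. Dhulipala et al.~\cite{DEL21} solved it in $\tO(n\sqrt m)$ time, and to our knowledge this has remained the best bound.

Bateni, Dhulipala, Gowda, Hershkowitz, Jayaram and {\L}\k{a}cki~\cite{BDG24} gave a reason for this. They reduced triangle detection on $t$ vertices to HAC on a graph of size $O(t^2)$. Hence a combinatorial $O(n^{3/2-\epsilon})$-time algorithm for sparse graphs would refute the combinatorial Boolean matrix multiplication conjecture. For unrestricted algorithms their reduction gives only the exponent $\omega/2$, where $\omega$ is the exponent of matrix multiplication. They left open whether algebraic techniques can go below $n^{3/2}$.

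Two things make it difficult to apply such techniques. First, HAC compares ratios of real weights and cluster sizes, so it resembles a $(\min,+)$ product more than a Boolean one. Second, HAC is adaptive: each merge determines which comparisons are needed next, so there is no batch of vectors to multiply at once. The recent subcubic algorithm for $(\min,+)$ products~\cite{AV26} addresses only the first difficulty.

\subsection{Our Contributions}

We study two questions.
\begin{enumerate}
\item \textbf{Faster Algorithms:} Can exact average linkage be computed faster than $n\sqrt m$ by more than logarithmic factors?
\item \textbf{The Source of Hardness:} Which basic problem stands in the way of a polynomial improvement?
\end{enumerate}
Throughout, $\rho=n/\sqrt m\ge 1$, so the previous bound is $\tO(m\rho)$. Our first result answers the first question.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ and a Las Vegas algorithm that solves average linkage HAC exactly in expected time $\tO\big(m\rho^{\,1-c/\log\log n}\big)$. For $m=O(n)$ this is $n^{3/2-\Omega(1/\log\log n)}$.
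\end{theorem}

\noindent The saving exceeds $2^{(\log n)^{1-\delta}}$ for every $\delta>0$ whenever $m\le n^{2-\Omega(1)}$. It is not polynomial, and we do not obtain an unconditional $O(n^{3/2-\epsilon})$ bound. Our second result shows that such a bound would follow from a polynomial improvement for one standard problem. In Online Matrix-Vector multiplication (OMv), we are given a Boolean $N\times N$ matrix and then $N$ vectors. Each Boolean product must be output before the next vector arrives.

\begin{conjecture}[OMv~\cite{HKNS15}]
For no $\epsilon>0$ can OMv be solved in time $O(N^{3-\epsilon})$ with error probability at most $1/3$.
\end{conjecture}

\begin{theorem}\label{thm:omv}
Suppose that OMv can be solved in time $O(N^{3-\epsilon})$ with error probability at most $1/3$, where $0<\epsilon\le1$. Then average linkage HAC can be solved in time $\tO(m^{3/2-\epsilon/400})$ with error probability at most $1/3$.
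\end{theorem}

\noindent Thus any hypothesis that extends the $n^{3/2-o(1)}$ lower bound of~\cite{BDG24} to all randomized algorithms must imply the OMv conjecture. In particular, real weights are not a separate obstacle. Our third result confirms this: once adaptivity is removed, the polynomial improvement is unconditional.

\begin{theorem}\label{thm:check}
Given a graph and an ordered list of merges, a Las Vegas algorithm decides whether average linkage HAC can produce this list in expected time $\tO(m\rho^{0.9991})$. For $m=O(n)$ this is $O(n^{1.4996})$.
\end{theorem}

\noindent The reduction of~\cite{BDG24} detects a triangle by asking whether HAC follows a prescribed order of merges. Theorem~\ref{thm:check} shows that Strassen's algorithm answers such questions polynomially faster than their combinatorial bound.

All three theorems come from one reduction. Edges with a small endpoint can be maintained directly, and there are few large clusters. What remains is to maintain row maxima of a matrix with entries $W_{xy}/s_y$, where $s_y$ is a cluster size. Sizes are integers with total growth $\tO(n)$, so for long periods most entries range over short, known lists of candidate values. We sample thresholds from these lists and use $0/1$ matrix-vector products to find the two thresholds that enclose a row maximum. The few candidates between them form a planar range query. This last step is where we use that sizes are integers, and it has no analogue for general $(\min,+)$ products.

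The reduction uses the nearest-neighbor chain algorithm~\cite{Ben82,Jua82}, Fredman's trick~\cite{Fre76}, Matou\v{s}ek's dominance product~\cite{Mat91}, and random sampling in the style of Clarkson~\cite{Cla87}. Its closest relative is the work of Hu and Polak~\cite{HP24}, who reduce online dominance products and online bounded monotone $(\min,+)$ products of integer matrices to OMv.

Theorem~\ref{thm:main} also needs fast online products over the integers. The bounds of Williams~\cite{Wil07}, who saves logarithmic factors over finite semirings, and of Larsen and Williams~\cite{LW17}, who save $2^{\Omega(\sqrt{\log N})}$ for Boolean products, do not suffice. We therefore prove the tool we need in Section~\ref{sec:fast}. It tabulates polynomials over small fields, as do Kedlaya and Umans~\cite{KU11}. Its central step splits a polynomial at half its degree, as in Croot, Lev and Pach~\cite{CLP17} and in modulus-amplifying polynomials~\cite{BT94}. The idea of decoding many rows from shared table entries was suggested by coded caching~\cite{MN14} and by high-rate homomorphic secret sharing~\cite{FIKW22}.

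\section{Preliminaries}\label{sec:prelim}

The input is a graph with positive real edge weights $w$. We discard isolated vertices, so $n\le 2m$. We work on a RAM with $\Theta(\log n)$-bit words and unit-cost arithmetic and comparisons on reals. The notation $\tO$ hides factors polylogarithmic in $n$.

For clusters $X$ and $Y$, let $w(X,Y)$ be the total weight of the edges between them, and let $\simi(X,Y)=w(X,Y)/(|X||Y|)$. We view the current clusters as the vertices of a contracted graph, whose edges are the pairs with $w(X,Y)>0$. While an edge remains, HAC merges a pair of maximum similarity. A \emph{run} is a list of merges that HAC can produce, with ties broken arbitrarily. To solve HAC is to output a run.

The similarity of $X\cup Y$ to another cluster $Z$ is a weighted average of the similarities of $X$ and of $Y$ to $Z$. Therefore
\begin{equation}\label{eq:red}
\simi(X\cup Y,Z)\le\max\{\simi(X,Z),\simi(Y,Z)\}.
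\end{equation}
In particular, similarities do not increase along a run. Call a merge of $X$ and $Y$ \emph{safe} if $\simi(X,Y)>0$ and no edge at $X$ or at $Y$ has larger similarity. The following fact is standard (see, e.g.,~\cite{Mul11}). We include a proof that covers ties.

\begin{lemma}\label{lem:safe}
If a list of safe merges leaves no edge, then stably sorting it by non-increasing similarity gives a run.
\end{lemma}
\begin{proof}
Suppose that the merge $(X,Y)$ is directly followed by a merge $(X',Y')$ of larger similarity. By~\eqref{eq:red}, neither $X'$ nor $Y'$ equals $X\cup Y$. Every edge at $X$ or $Y$ has similarity at most $\simi(X,Y)<\simi(X',Y')$, so $(X',Y')$ is already safe before $(X,Y)$. By~\eqref{eq:red}, $(X,Y)$ is still safe after $(X',Y')$. So we may swap the two merges, and by repeating this we see that the sorted list consists of safe merges.

Consider a merge in the sorted list and any edge present at that moment. Some merge, now or later, is the first to involve an endpoint of this edge. It is safe, so its similarity is at least that of the edge. As the list is sorted, the same holds for the present merge.
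\end{proof}

We access matrix-vector multiplication through the following interface.

\begin{definition}\label{def:mult}
Let $B,g$ be positive integers with $g^{10}\le B\le n$. A \emph{$(B,g)$-multiplier} receives a $B\times B$ matrix with $0/1$ entries and then any number $t$ of $0/1$ vectors. It returns each integer product before it receives the next vector, and takes total time $\tO(B^3+tB^2/g^{10})$. A \emph{Boolean} multiplier only reports which entries of each product are nonzero.
\end{definition}

We also use planar range reporting. Coincident points are stored once, with a list of their labels.

\begin{theorem}[Matou\v{s}ek~\cite{Mat92}]\label{thm:range}
A set of $B$ points in the plane can be preprocessed in $\tO(B)$ time so that the $t$ points in the intersection of two given open halfplanes can be reported in $\tO(\sqrt B+t)$ time.
\end{theorem}

\section{Maintaining Row Maxima with $0/1$ Products}\label{sec:row}

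In this section we solve the problem that HAC poses on its large clusters.

\begin{problem}[Row Maximum]\label{prob:row}
We are given a nonnegative real $B\times B$ matrix $W$ and positive integers $s_1,\dots,s_B$. The \emph{value} of column $y$ in row $x$ is $W_{xy}/s_y$. The operation $\Grow(y,\delta)$ adds a positive integer $\delta$ to $s_y$. The query $\Best(x)$ returns the largest value in row $x$.
\end{problem}

Scanning a row answers a query in $O(B)$ time. We save a factor of $g$.

\begin{lemma}\label{lem:row}
Given a $(B,g)$-multiplier, Problem~\ref{prob:row} can be solved online with answers that are always correct. On any fixed sequence of operations with $q$ queries and total growth $\Delta$, the expected time is $\tO(B^5+(q+\Delta)B/g)$.
\end{lemma}

We first pass from $0/1$ products to comparisons, following~\cite{Mat91,HP24}. A \emph{dominance query} to a real $B\times B$ matrix $A$ is a vector $\gamma\in(\mathbb R\cup\{\infty\})^B$. Its answer gives, for each row $x$, the number of columns $y$ with $A_{xy}\ge\gamma_y$.

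\begin{lemma}\label{lem:dom}
Given a $(B,g)$-multiplier, $t$ dominance queries to $A$ can be answered online in time $\tO(g^5B^3+tB^2/g^5)$. With a Boolean multiplier we can report which counts are nonzero in the same time.
\end{lemma}
\begin{proof}
Sort each column in decreasing order and cut it into $g^5$ consecutive buckets of at most $\lceil B/g^5\rceil$ entries. Let $M^{(i)}$ be the $0/1$ matrix that marks the $i$th bucket of every column. In column $y$, the entries that are at least $\gamma_y$ fill some whole buckets and part of one more. Let $v^{(i)}_y=1$ if bucket $i$ is one of the whole buckets, and $v^{(i)}_y=0$ otherwise. The answer is $\sum_i M^{(i)}v^{(i)}$ plus the contribution of the partial buckets, which we scan. A query costs $g^5$ products and $\tO(B^2/g^5+Bg^5)=\tO(B^2/g^5)$ further time.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:row}}

Set $L=g^2$ and $R=g^3$. For each column $y^*$, we apply Lemma~\ref{lem:dom} to the matrix $A^{(y^*)}$ with entries $W_{xy}/W_{xy^*}$. Rows with $W_{xy^*}=0$ are filled with zeros and never used. The total setup cost is $\tO(g^5B^4)=\tO(B^5)$. We divide the operations into epochs, and each epoch into phases.

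\paragraph{Epochs}
Let $\hat s_y$ be the size of column $y$ at the start of the current epoch. The column is \emph{far} if $s_y\ge\hat s_y+L$. The epoch ends as soon as at least $B/g$ columns are far.

A \emph{candidate} is a pair $(y,a)$ of a column $y$ and an integer $0\le a<L$. Its value in row $x$ is $W_{xy}/(\hat s_y+a)$. At the start of the epoch we sample $R$ of the $BL$ candidates independently and uniformly. The \emph{thresholds} of row $x$ are the positive values of the sampled candidates in that row, and we sort them. For each row $x$, we also apply Theorem~\ref{thm:range} to the points $(\hat s_y,W_{xy})$. Starting an epoch takes $\tO(B^2)$ time.

\paragraph{Phases}
A phase ends after $\lceil B/g\rceil$ calls to \Grow, or when its epoch ends. A column is \emph{counted} if it is not far at the start of the phase. At that time we compute, for every row and each of its thresholds, the number of counted columns whose value is at least the threshold. For a sampled candidate $(y^*,a)$ with $W_{xy^*}>0$ we have
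\[
\frac{W_{xy}}{s_y}\ge\frac{W_{xy^*}}{\hat s_{y^*}+a}
\quad\Longleftrightarrow\quad
A^{(y^*)}_{xy}\ge\frac{s_y}{\hat s_{y^*}+a}.
\]
The last fraction does not depend on $x$. So one dominance query per sampled candidate serves all rows, where we put $\gamma_y=\infty$ for uncounted columns. Starting a phase takes $\tO(RB^2/g^5)=\tO(B^2/g^2)$ time.

\paragraph{Answering a query}
Call a column \emph{stable} if it is counted and has not grown during the current phase. Only $O(B/g)$ columns are not stable, and we keep a list of them. Let $\mu$ be the largest value of a stable column in row $x$, or $0$ if there is no stable column. Let $\theta$ be the largest threshold of row $x$ that is at most $\mu$, or $0$ if there is none. Let $\theta'$ be the smallest threshold larger than $\mu$, or $\infty$ if there is none. We answer $\Best(x)$ as follows.
\begin{enumerate}
\item Subtract from the stored counts of row $x$ the contributions of the counted columns that have grown in this phase. This takes $\tO(R+B/g)$ time by binary search and prefix sums. The resulting counts refer to the stable columns, so they determine $\theta$ and $\theta'$.
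\item List all candidates whose value in row $x$ lies strictly between $\theta$ and $\theta'$. For a fixed $a$, the condition is
\[
\theta\,(\hat s_y+a)<W_{xy}<\theta'(\hat s_y+a).
\]
This says that the point $(\hat s_y,W_{xy})$ lies in two open halfplanes, so $L$ range queries suffice.
\item Compute the current values of the columns of the listed candidates and of all columns that are not stable. Return the largest of these values and $\theta$.
\end{enumerate}
Since $\theta\le\mu$, the returned number is at most the row maximum. The value of every stable column is the value of one of its candidates. Hence either $\mu=\theta$, or a column of value $\mu$ is listed in Step~2. All columns that are not stable are examined directly, so the answer is correct.

\paragraph{Running time}
The epochs, the phases and the number $\mu$ depend only on the operations, and not on the sample. Order the candidates of value greater than $\mu$ by increasing value. If any of the first $i$ is sampled, then $\theta'$ is at most the value of the $i$th, which is then not listed. The expected number of listed candidates of this kind is therefore at most
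\[
\sum_{i=1}^{BL}\Big(1-\frac{i}{BL}\Big)^R\le\frac{BL}{R}=\frac Bg .
\]
The same argument applies to the candidates with values in $(0,\mu]$, ordered by decreasing value. So a query takes expected time $\tO(R+L\sqrt B+B/g)$, which is $\tO(B/g)$ because $g^{10}\le B$.

Every completed epoch has total growth at least $LB/g=Bg$. Thus there are at most $1+\Delta/(Bg)$ epochs, and at most $\Delta g/B$ phases in addition to one per epoch. Starting all of them takes $\tO(B^2+\Delta B/g)$ time. This proves Lemma~\ref{lem:row}.\qed

\section{Reducing Average Linkage HAC to Online Products}\label{sec:reduction}

We now use Lemma~\ref{lem:row} to prove our main reduction.

\begin{theorem}\label{thm:reduction}
Given a $(B,g)$-multiplier, a Las Vegas algorithm solves average linkage HAC in expected time $\tO\big(mB^5+n\sqrt{m/g}\big)$.
\end{theorem}

Let $S=1+\lceil\rho/\sqrt g\,\rceil$ and $K=\lceil n/S\rceil$, so that $K=O(\sqrt{mg})$. A cluster is \emph{small} if it has fewer than $S$ vertices, and \emph{large} otherwise. An edge of the contracted graph is \emph{heavy} if both endpoints are large, and \emph{light} otherwise.

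The large clusters that arise by merging two small ones are pairwise disjoint, so there are at most $K$ of them. Consequently there are at most $K$ merges of two large clusters.

\paragraph{Light edges}
We store the contracted graph in balanced search trees. We always merge the smaller cluster $y$ into the larger cluster $x$, which keeps its name. A vertex lies in the smaller cluster of at most $\log_2 n$ merges. Hence $O(m\log n)$ edges are moved in total, and the smaller clusters have total size $O(n\log n)$.

Each large cluster $x$ keeps its small neighbors $z$ in a heap with keys $w(x,z)/|z|$. A global heap holds every edge between two small clusters, keyed by similarity. It also holds the top of the heap of each large cluster $x$, with its key divided by $|x|$. The top of the global heap is thus a light edge of maximum similarity.

When $y$ is merged into a large cluster $x$, we reinsert the edges of $y$ and refresh the entry of $x$ in the global heap. When $x$ is small, we reinsert the edges of both clusters. A vertex takes part in at most $S$ merges of the second kind. The total time is therefore $\tO(mS)$.

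\paragraph{Heavy edges}
The query $\Above(x,\theta)$ takes a large cluster $x$ and a number $\theta\ge0$. If some heavy edge at $x$ has similarity greater than $\theta$, it returns the other endpoint of a most similar heavy edge at $x$, breaking ties by index. We call this answer \emph{positive}. Otherwise it returns ``no''.

\begin{lemma}\label{lem:heavy}
Any fixed sequence of merges and $O(n)$ calls to \Above{} can be supported in expected time $\tO\big(mB^5+n\sqrt{m/g}\big)$.
\end{lemma}
\begin{proof}
Each large cluster that arises from two small ones receives a new index in $\{1,\dots,K\}$. We keep the $K\times K$ matrix of weights $w(x,y)$ between distinct large clusters, and the vector of their sizes. An index has size $1$ until it is first used, and its row and column are zero while it is not in use. We pad the matrix and cut it into $\lceil K/B\rceil^2=O(m)$ blocks of size $B\times B$. Each block is an instance of Problem~\ref{prob:row}.

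Whenever a matrix entry changes, we rebuild its block from scratch. Entries change when an index is first used, which accounts for $O(m)$ changes in total, and when an edge of a smaller cluster is moved or removed, which accounts for $O(m\log n)$ changes. Building and rebuilding therefore take $\tO(mB^5)$ time.

A change of size is passed to the $\lceil K/B\rceil$ blocks that contain the column. The total growth of all columns is $O(n\log n)$. To answer $\Above(x,\theta)$, we call $\Best(x)$ in the $\lceil K/B\rceil$ blocks that contain the row, and compare the largest result with $\theta|x|$. If the answer is positive, we find the neighbor by scanning the row in the first block that attains the maximum. By Lemma~\ref{lem:row}, all of this takes expected time $\tO(n\lceil K/B\rceil B/g+nB)=\tO(n\sqrt{m/g}+mB)$.
\end{proof}

\paragraph{Choosing the merges}
We know a best light edge, but we can only inspect heavy edges one cluster at a time. Algorithm~\ref{alg:driver} therefore tries to merge along a best light edge. If a heavy edge is in the way, it follows a nearest-neighbor chain through the large clusters.

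\begin{algorithm}[t]
\caption{The driver.}\label{alg:driver}
\SetKwProg{Fn}{Function}{:}{}
\Fn{$\Chain(x,\theta)$}{
  $Q\gets$ a stack containing only $x$\;
  \While{$Q$ is not empty}{
    $y\gets$ the top of $Q$\;
    $\theta_y\gets$ the similarity of $y$ to the cluster below it, or $\theta$ if $|Q|=1$\;
    \lIf{$\Above(y,\theta_y)$ returns a cluster $z$}{push $z$}
    \lElseIf{$|Q|>1$}{pop the top two clusters and merge them}
    \lElse{pop $y$}
  }
}
\BlankLine
\While{an edge remains}{
  \eIf{there is no light edge}{
    $\Chain(x,0)$ for some cluster $x$ that has an edge\;
  }{
    let $xy$ be a light edge of maximum similarity $\theta$, with $y$ small\;
    \lIf{$x$ is large}{$\Chain(x,\theta)$}
    \lIf{$x$ is small or the call made no merge}{merge $x$ and $y$}
  }
}
\end{algorithm}

\begin{lemma}\label{lem:driver}
Algorithm~\ref{alg:driver} terminates and makes only safe merges. It calls \Above{} $O(n)$ times and receives at most $2K$ positive answers.
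\end{lemma}
\begin{proof}
Consider a call $\Chain(x,\theta)$ with current stack $x_1,\dots,x_j$, where $x_j$ is the top. The following invariants hold.
\begin{enumerate}
\item Every light edge has similarity at most $\theta$.
\item The numbers $\theta,\ \simi(x_1,x_2),\ \dots,\ \simi(x_{j-1},x_j)$ are strictly increasing.
\item For $i<j$, no edge at $x_i$ has similarity greater than $\simi(x_i,x_{i+1})$.
\end{enumerate}
A push preserves them by the definition of \Above. The pushed cluster is not already on the stack, since $\simi(x_i,x_j)\le\simi(x_{j-1},x_j)$ for all $i<j$. A merge of the top two clusters preserves the invariants by~\eqref{eq:red}. This merge is safe for $x_{j-1}$ by the third invariant. It is safe for $x_j$ by the negative answer and the first two invariants.

A call to \Chain{} makes no merge exactly when its first answer is negative. In that case the heavy edges at $x$ have similarity at most $\theta$, as do all light edges. So a merge along the light edge $xy$ is safe, as it also is when both endpoints are small. If there is no light edge, the first answer is positive. Hence every iteration of the main loop makes a merge.

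Each positive answer pushes a cluster that later leaves the stack in a merge of two large clusters. So there are at most $2K$ positive answers. Each negative answer causes a merge or ends a call to \Chain, so there are $O(n)$ of these.
\end{proof}

\paragraph{Completing the reduction}
The driver is deterministic and receives correct answers. Its sequence of operations is therefore fixed by the input, and Lemma~\ref{lem:heavy} applies. The driver and the light edges take time $\tO(mS)=\tO(m+n\sqrt{m/g})$. By Lemmas~\ref{lem:driver} and~\ref{lem:safe}, sorting the merges gives a run. This proves Theorem~\ref{thm:reduction}.\qed

\section{An $n^{3/2-\Omega(1/\log\log n)}$ Upper Bound}\label{sec:fast}

In this section we construct the multiplier that yields Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:mult}
There is a constant $0<c_1\le 1$ such that the following holds for all sufficiently large $B$. A $B\times B$ matrix with $0/1$ entries can be preprocessed deterministically in $O(B^3)$ time so that its integer product with any $0/1$ vector takes $O(B^{2-c_1/\log\log B})$ time.
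\end{lemma}

We cut the matrix into tiles. The rows of a tile are indexed by certain \emph{balanced} monomials, which form a large part of a space $\cH$ of polynomials. For each tile we build one polynomial $T(x,y)$ with few variables $y$. A query vector $v$ determines a substitution $y=h(x)$, and the balanced coefficients of $T(x,h(x))$ are the product of the tile with $v$. We tabulate $T$, so each value of $T(x,h(x))$ costs one lookup. Interpolation needs only $\dim\cH$ values, which is far fewer than the number of entries in the tile.

\paragraph{Rows and columns of a tile}
Let $k$ be a parameter, and set
\[
u=2^{17},\qquad D=4uk,\qquad r=D/2,\qquad \ell=k(u-1).
\]
We work over $\F_p$ for a prime $p>2D$. The columns of a tile are indexed by a set $\cA\subseteq\{0,1\}^k$ whose elements have pairwise Hamming distance at least $k/4$. By Hoeffding's inequality, a Hamming ball of radius $k/4$ has at most $2^ke^{-k/8}$ points. A greedy choice therefore gives $|\cA|\ge e^{k/8}$.

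We use variables $x_{j,\sigma,i}$ for $1\le j\le k$, $\sigma\in\{0,1\}$ and $0\le i<u$. The $2u$ variables with a given $j$ form \emph{group} $j$. The $u$ variables with a given $j$ and $\sigma$ form \emph{side} $(j,\sigma)$. Let $\cH$ be the span of the monomials that have degree exactly $2D$ in every group. Such a monomial is \emph{balanced} if its degree in every side lies in $[\frac{63}{64}D,\frac{65}{64}D]$. The rows of a tile are indexed by the set $Z$ of balanced monomials.

\begin{claim}\label{cl:bal}
$\dim\cH\le e^{k/16}|Z|$.
\end{claim}
\begin{proof}
Choose a monomial of $\cH$ uniformly at random. Its exponents in different groups are independent. Within a group they form a uniformly random composition of $2D$ into $2u$ nonnegative parts. So the degree in side $(j,0)$ is beta-binomial with parameters $(2D,u,u)$. It has mean $D$ and variance $D(D+u)/(2u+1)\le D^2/u$. By Chebyshev's inequality, it differs from $D$ by more than $D/64$ with probability at most $64^2/u=1/32$. The degree in side $(j,1)$ differs from $D$ by the same amount. Hence the monomial is balanced with probability at least $(31/32)^k\ge e^{-k/16}$.
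\end{proof}

\paragraph{The polynomials of a column}
For $a\in\cA$, define polynomials $P_{a,0},\dots,P_{a,\ell}$ in the variables $x$ by
\[
\sum_{t=0}^{\ell}P_{a,t}\,\tau^t=\prod_{j=1}^k f_{j,a_j}(\tau),
\qquad\text{where}\qquad
f_{j,\sigma}(\tau)=\sum_{i=0}^{u-1}x_{j,\sigma,i}\,\tau^i .
\]
Each $P_{a,t}$ is homogeneous of degree $1$ in each side $(j,a_j)$, and does not involve the other sides. We write $P_a=(P_{a,0},\dots,P_{a,\ell})$. For a vector $\lambda$ of nonnegative integers, we write $P_a^\lambda=\prod_tP_{a,t}^{\lambda_t}$ and $|\lambda|=\sum_t\lambda_t$.

\begin{claim}\label{cl:ideal}
For every $a\in\cA$ and $z\in Z$ we can write $z=\sum_{|\lambda|=r}C_\lambda P_a^\lambda$. Here each nonzero $C_\lambda$ is homogeneous in every side. Its degree is that of $z$ minus $r$ in the sides $(j,a_j)$, and that of $z$ in the other sides.
\end{claim}
\begin{proof}
For a polynomial $f$ in $\tau$ over a commutative ring, let $\ct(f)$ be the ideal generated by its coefficients. The Dedekind--Mertens lemma (see~\cite{HH98}) states that $\ct(f)^d\,\ct(ff')=\ct(f)^{d+1}\ct(f')$ whenever $\deg f'\le d$.

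We apply it over $\F_p[x]$. Let $I_j=\ct(f_{j,a_j})$, which is generated by the variables of side $(j,a_j)$, and let $I=I_1\cdots I_k$. Let $J_j=\ct(f_{1,a_1}\cdots f_{j,a_j})$ and $J_0=(1)$. The lemma gives $I_j^\ell J_j=I_j^{\ell+1}J_{j-1}$ for every $j$. Using this for $j=k,\dots,1$ yields $I^\ell J_k=I^{\ell+1}$. By induction, $I^{\ell+r}=I^\ell J_k^r\subseteq J_k^r$.

A balanced monomial has degree at least $\frac{63}{64}D\ge\ell+r$ in every side, so $z\in I^{\ell+r}\subseteq J_k^r$. The ideal $J_k^r$ is generated by the $P_a^\lambda$ with $|\lambda|=r$, so $z$ has a representation of the stated form. Keeping only the homogeneous component of the stated degrees in each $C_\lambda$ preserves the identity.
\end{proof}

\paragraph{The polynomial of a tile}
Fix $a$ and $z$, and let $y=(y_0,\dots,y_\ell)$ and $y'=(y'_0,\dots,y'_\ell)$ be new variables. With $C_\lambda$ as in Claim~\ref{cl:ideal}, write
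\[
\sum_{|\lambda|=r}C_\lambda\,(y+y')^\lambda=\Phi^+(x,y,y')+\Phi^-(x,y,y'),
\]
where $\Phi^+$ consists of the terms of degree at least $r/2$ in $y$. The terms of $\Phi^-$ then have degree more than $r/2$ in $y'$. Define
\[
T_{z,a}(x,y)=\Phi^+(x,\,y,\,P_a-y).
\]
For a query $v\in\{0,1\}^{\cA}$, let $h=\sum_{a'\in\cA}v_{a'}P_{a'}$. This is a vector of $\ell+1$ polynomials in $x$, and it depends on neither $a$ nor $z$.

\begin{claim}\label{cl:decode}
The polynomial $T_{z,a}(x,h)-v_a z$ lies in $\cH$ and contains no balanced monomial.
\end{claim}
\begin{proof}
If $v_a=0$, the polynomial equals $\Phi^+(x,h,P_a-h)$, and $h$ is a linear combination of the $P_{a'}$ with $a'\ne a$. If $v_a=1$, the polynomial equals $-\Phi^-(x,h,P_a-h)$ by Claim~\ref{cl:ideal}. In this case $P_a-h$ is a linear combination of the $P_{a'}$ with $a'\ne a$. In both cases the polynomial is a linear combination of products
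\[
C_\lambda\,P_{a^1,t_1}\cdots P_{a^r,t_r}
\]
in which $a^i\ne a$ for at least $r/2$ indices $i$. Each such product has degree $2D$ in every group, so it lies in $\cH$.

Let the \emph{$a$-degree} of a monomial be its total degree in the sides $(j,a_j)$, $1\le j\le k$. A balanced monomial has $a$-degree between $\frac{63}{64}Dk$ and $\frac{65}{64}Dk$. The monomials of $C_\lambda$ have $a$-degree at most $\frac{65}{64}Dk-rk$. The monomials of $P_{a',t}$ have $a$-degree $k$ if $a'=a$, and at most $k-k/4$ otherwise. So every monomial of the product has $a$-degree at most
\[
\frac{65}{64}Dk-\frac r2\cdot\frac k4=\frac{61}{64}Dk,
\]
and is not balanced.
\end{proof}

For a tile $M\in\F_p^{Z\times\cA}$, let $T_M=\sum_{z,a}M_{z,a}T_{z,a}$. By Claim~\ref{cl:decode}, the polynomial $T_M(x,h(x))$ lies in $\cH$, and its coefficient at each $z\in Z$ is $(Mv)_z$.

\begin{proof}[Proof of Lemma~\ref{lem:mult}]
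We compute the product modulo each of the first $\lceil\log_2(B+1)\rceil$ primes above $2D$, and combine the results by Chinese remaindering. We take $k=\lfloor c_0\log B/\log\log B\rfloor$ for a small constant $c_0>0$. For large $B$, all of these primes are at most $k^3$. Fix one of them, $p$.

Polynomials in $\cH$ have degree at most $2D<p$ in each variable, so they are determined by their values on the grid $\{0,\dots,2D\}^{2uk}$. By Gaussian elimination we find a set $X$ of $\dim\cH$ grid points that also determines them, together with the matrix that maps values on $X$ to coefficients. We find each representation in Claim~\ref{cl:ideal} by solving a linear system.

All polynomials involved have $O(k)$ variables and degree $O(k^2)$, and $p^{\ell+1}=k^{O(k)}$. So the greedy choice of $\cA$, the linear algebra above, and each of the following tasks take time $k^{O(k)}$:
\begin{itemize}
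\item tabulating $T_M(\xi,\eta)$ for one tile $M$, all $\xi\in X$ and all $\eta\in\F_p^{\ell+1}$;
\item computing $h(\xi)$ for one $v\in\{0,1\}^{\cA}$ and all $\xi\in X$;
\item interpolating one polynomial in $\cH$ from its values on $X$.
\end{itemize}
We choose $c_0$ so that these times, as well as $|Z|$, $|\cA|$ and $p^{\ell+1}$, are at most $\sqrt B$. In particular, each $h(\xi)$ fits in one word.

To preprocess, we pad the matrix with zeros, cut it into $O(B^2/(|Z||\cA|))$ tiles, and tabulate $T_M$ for each tile. This takes $O(B^{5/2})$ time per prime.

To answer a query, we first compute the values $h(\xi)$ for the part of the vector that belongs to each column of tiles. Then, for each row of tiles and each $\xi\in X$, we add up the entries $T_M(\xi,h(\xi))$ over the tiles $M$ in that row. The sums are the values on $X$ of a polynomial in $\cH$ whose balanced coefficients are the desired outputs, and we interpolate it. By Claim~\ref{cl:bal}, the number of lookups is
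\[
O\Big(\frac{B^2\dim\cH}{|Z||\cA|}\Big)=O\big(B^2e^{k/16-k/8}\big)=O\big(B^2e^{-k/16}\big).
\]
The other steps take $O(B^{3/2})$ time. Summing over the $O(\log B)$ primes gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B=\lfloor\rho^{1/10}\rfloor$. If $B$ is too small for Lemma~\ref{lem:mult}, then $\rho=O(1)$, and we apply Theorem~\ref{thm:reduction} with $B=g=1$. Otherwise, let $g=\lfloor B^{c_1/(10\log\log n)}\rfloor$. Lemma~\ref{lem:mult} provides a $(B,g)$-multiplier, and Theorem~\ref{thm:reduction} gives expected time
\[
\tO\big(m\sqrt\rho+m\rho/\sqrt g\big)=\tO\big(m\rho^{\,1-c_1/(200\log\log n)}\big).\qedhere
\]
\end{proof}

\section{Boolean Products Suffice on Sparse Graphs}\label{sec:boolean}

In this section we prove Theorem~\ref{thm:omv}. A Boolean multiplier does not allow the subtraction in Step~1 of a query. We avoid the subtraction by predicting which columns will grow. Good predictions are available because \Above{} rarely gives a positive answer.

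\begin{lemma}\label{lem:bool}
Given a Boolean $(B,g)$-multiplier, a Las Vegas algorithm solves average linkage HAC in expected time $\tO(mB^5+m^{3/2}/\sqrt g)$.
\end{lemma}
\begin{proof}
Suppose that each phase in Section~\ref{sec:row} starts with a \emph{hint}: a set of at most $\lceil B/g\rceil$ columns that includes every column that grows during the phase. We then leave the hinted columns uncounted. There are still only $O(B/g)$ columns that are not stable, and now every counted column is stable throughout the phase. Step~1 only needs to know which stored counts are nonzero, and Lemma~\ref{lem:dom} provides this. The rest of the proof of Lemma~\ref{lem:row} is unchanged, as long as the hints do not depend on the sample. We may also end a phase early, at a cost of $\tO(B^2/g^2)$ for starting the next one.

It remains to produce the hints. Let $\mathcal P$ be the deterministic program that consists of the driver and the maintenance of the contracted graph and the light edges. We count each request that $\mathcal P$ makes to the structure for heavy edges as one step. Then $\mathcal P$ takes at most $\Lambda=\tO(mS)$ steps. We execute it in rounds of two stages.
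\begin{enumerate}
\item Simulate the next $\lceil\Lambda/K\rceil$ steps of $\mathcal P$, answering ``no'' to every call to \Above{} and leaving the blocks untouched. Stop early if $\mathcal P$ halts or fails. Record the size changes that it requests, and then undo its writes to memory.
\item Start a new phase in every block. Run $\mathcal P$ with true answers until it has taken $\lceil\Lambda/K\rceil$ steps, has halted, or has received a positive answer. Whenever a block starts a phase, its hint consists of the columns of its next $\lceil B/g\rceil$ recorded size changes.
\end{enumerate}
The two stages execute the same steps up to the first positive answer, so all hints are correct. They depend only on the input.

At most $K$ rounds use all of their steps. By Lemma~\ref{lem:driver}, at most $2K$ rounds end with a positive answer. So there are $O(K)$ rounds, and the simulations take $\tO(\Lambda+K)$ time in total. The additional phases cost
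\[
\tO\big(K\lceil K/B\rceil^2B^2/g^2\big)=\tO\big(K^3/g^2+KB^2\big)=\tO\big(m^{3/2}/\sqrt g+mB^2\big).
\]
We add the cost from Theorem~\ref{thm:reduction} and use $n\le2m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omv}]
Let $B=\lfloor m^{1/20}\rfloor$ and $g=\lfloor B^{\epsilon/10}\rfloor$. For each $B\times B$ matrix we run $O(\log n)$ independent copies of the assumed OMv algorithm and take majority answers. We restart the copies after every $B$ vectors. Then $t$ products cost $\tO(B^3+tB^{2-\epsilon})$ time, as required of a Boolean $(B,g)$-multiplier.

Consider an execution with an error-free multiplier. Its matrices and vectors do not depend on the coins of the OMv algorithm. By a union bound, all majority answers on them are correct with probability at least $9/10$, and in that event the real execution is identical. By Lemma~\ref{lem:bool}, the error-free execution takes expected time $\tO(m^{5/4}+m^{3/2-\epsilon/400})$. We stop after ten times this bound, so the total error probability is at most $1/5$.
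\end{proof}

\section{Checking a Run Polynomially Faster}\label{sec:check}

When the merges are given in advance, we can replace online products by fast matrix multiplication.

\begin{proof}[Proof of Theorem~\ref{thm:check}]
We replay the given merges using the structures of Section~\ref{sec:reduction}, and check three conditions.
\begin{enumerate}
\item Each merge joins two current clusters, the similarities are positive and non-increasing, and no edge remains at the end.
\item Each merge is at least as similar as the best light edge at that moment.
\item For each merge of similarity $\theta$ and each large cluster $x$ in it, $\Above(x,\theta)$ returns ``no''.
\end{enumerate}
Every run satisfies these conditions. Conversely, they imply that the list is sorted and that all merges are safe, so it is a run by Lemma~\ref{lem:safe}.

The vectors sent to the multipliers depend only on the merges and the sampled candidates, and not on the answers to any query. We therefore replay the merges twice, with the same samples. The first pass checks the first two conditions and records the vectors. We then multiply each matrix by its $t$ vectors in batches of $B$, using Strassen's algorithm~\cite{Str69}. This takes $O(B^3+tB^{1.81})$ time. The second pass checks the third condition using the stored products.

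For $g=\lfloor B^{0.019}\rfloor$, the cost of the products meets the bound in Definition~\ref{def:mult}. With $B=\lfloor\rho^{1/10}\rfloor$, Lemma~\ref{lem:heavy} and the bound for light edges give expected time $\tO(m\sqrt\rho+m\rho^{1-0.00095})=\tO(m\rho^{0.9991})$.
\end{proof}

\section{Conclusion}

We showed that $n\sqrt m$ is not the complexity of exact average linkage HAC, even up to polylogarithmic factors. We also showed that an $n^{3/2-o(1)}$ lower bound on sparse graphs would imply the OMv conjecture, and that checking a run is polynomially faster than $n^{3/2}$. The constants in Section~\ref{sec:fast} are far too large for practical use.

By Theorem~\ref{thm:reduction}, a polynomial saving for online integer products would give a polynomial saving for HAC whenever $m\le n^{2-\Omega(1)}$. We do not know whether Boolean products suffice throughout this range. It also remains open to determine the true exponent on sparse graphs, where the reduction of~\cite{BDG24} leaves room for anything down to $\omega/2$.

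\end{document}
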